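# A short unconditional proof of the fourth moment asymptotic for quadratic Dirichlet $L$-functions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\sum^*$ denote a sum over squarefree integers, and put
$$\mathcal M(X)=\sideset{}{^*}\sum_{0<d\le X,\ d\text{ odd}}L(\tfrac12,\chi_{8d})^4,\qquad c_4=\frac{a_4}{2^6\cdot3^3\cdot5^2\cdot7\cdot\pi^2},$$
$$a_4=2^{-12}\prod_{p>2}\frac{(1-1/p)^{10}}{1+1/p}\left(\frac{(1+p^{-1/2})^{-4}+(1-p^{-1/2})^{-4}}2+\frac1p\right).$$

**Previous results.** Following Soundararajan [So] and Soundararajan–Young [SY], Shen [Sh] proved under GRH that
$$\mathcal M(X)=c_4X(\log X)^{10}+O\big(X(\log X)^{9.75+\varepsilon}\big).$$
He also proved the matching lower bound unconditionally. Using the method of Li [Li], Shen and Stucky [SS] removed GRH. They evaluated the smoothed moment with error $O(X(\log X)^{6+\varepsilon})$.

We give a much shorter proof of a stronger statement.

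**Theorem.** *There is a polynomial $Q$ of degree $10$, with leading coefficient $c_4$, such that unconditionally*
$$\mathcal M(X)=\int_0^XQ(\log x)\,dx+O\big(X(\log X)^{5+\varepsilon}\big).$$
*In particular, $\mathcal M(X)=c_4X(\log X)^{10}+O(X(\log X)^9)$.*

This contains both of Shen's main theorems. It also has a sharp cutoff and one more main term than [SS].

**What is new.** There are three simplifications.

1. We multiply $L(\frac12+z,\chi)$ by $z^2(z^2-\frac14)$. The second factor removes the pole of the principal character, so the cancellation between square moduli and square frequencies in [SS] is not needed. The first factor makes the fourth moment on the critical line small enough to serve as our error term.
2. One self-improving inequality, (16), bounds that moment. It replaces the GRH large deviation estimates of [Sh] and the nested induction of [Li, SS].
3. We extract main terms only to the right of the critical line, from five simple poles. The maximum principle then carries the formula to the central point. There is no truncation parameter to insert and remove, no splitting of the squarefree sieve, and no iterated residue at a multiple pole.

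**Borrowed ideas.** Multiple Dirichlet series were applied to these moments in [DGH]. Section 2 is a quantitative variant of Čech's continuation [Ce], whose region has the central point on its boundary. The Euler product (8) and inflation by prime squares come from [Li]. The role of square frequencies was found in [So], and versions of (18) appear in [CR, Ce]. The form of the main term is from [CFKRS]. Shifts of size $1/\log\log X$ were used in [JST]. We use no theorem on moments and no large sieve inequality.

### Notation and classical facts

Write $\langle z\rangle=1+|z|$. Unless restricted, $\sum^*$ runs over both signs and includes $\pm1$. For an integer $d\ne0$ put
$$L_d(z)=\sum_{n\text{ odd}}\Big(\frac dn\Big)n^{-1/2-z},\qquad P(z)=z^2(z^2-\tfrac14),\qquad f_d(z)=P(z)L_d(z).$$
Each $f_d$ is entire. We have $L_{4d}=L_d$ and $L(\frac12+z,\chi_{8d})=L_{2d}(z)$. For odd primes $p$,
$$f_{dp^2}(z)=\Big(1-\Big(\frac dp\Big)p^{-1/2-z}\Big)f_d(z).\tag1$$

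Besides Chebyshev's bound for primes, we use three facts.

**(I)** Let $d$ be squarefree. The convexity bound gives $f_d(z)\ll|d|^{1/3}\langle z\rangle^5$ for $\Re z\ge0$. The functional equation reads
$$f_d(-z)=|d|^z\kappa_d(z)f_d(z),\qquad \kappa_d(z)=\Big(\frac q{\pi|d|}\Big)^z\,\frac{\Gamma(\frac14+\frac{\nu+z}2)}{\Gamma(\frac14+\frac{\nu-z}2)}\,\frac{1-\chi(2)2^{z-1/2}}{1-\chi(2)2^{-z-1/2}}.\tag2$$
Here $\chi$ is the primitive character attached to $\mathbb Q(\sqrt d)$, $q$ is its conductor, and $\nu\in\{0,1\}$ is its parity. Only six functions $\kappa_d$ occur. Each is holomorphic and $\ll\langle z\rangle^2$ on $0\le\Re z\le2$.

**(II)** $1/\zeta(1+s)\ll\log(2+|s|)$ for $\Re s\ge0$ [MV, Theorem 6.7].

**(III)** For odd $n$, let $G_k(n)=\sum_{r\bmod n}(\frac rn)(\cos+\sin)(2\pi kr/n)$. Hurwitz's formula [Ti, §2.17] gives, for $\Re s>1$,
$$L\big(1-s,(\tfrac\cdot n)\big)=n^{s-1}\sum_{k\ne0}\gamma_{\operatorname{sgn}k}(s)\frac{G_k(n)}{|k|^s},\qquad\gamma_\pm(s)=\frac{\Gamma(s)}{(2\pi)^s}\Big(\cos\frac{\pi s}2\pm\sin\frac{\pi s}2\Big).\tag3$$
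Clearly $G_{ck}(n)=(\frac cn)G_k(n)$ when $(c,n)=1$. By the elementary evaluation [So, Lemma 2.3], $G_k(n)$ is multiplicative in $n$, and for $p^\alpha\|k$,
$$G_k(p^\beta)=\begin{cases}\varphi(p^\beta)&\beta\le\alpha,\ \beta\text{ even},\\-p^\alpha&\beta=\alpha+1\text{ even},\\\big(\frac{k/p^\alpha}p\big)p^{\alpha+1/2}&\beta=\alpha+1\text{ odd},\\0&\text{otherwise}.\end{cases}\tag4$$

Let $A\ge5$ be a constant, to be fixed in Section 3. Implied constants may depend on $A$ and $\varepsilon$, but not on $\delta$ below. The letter $C$ denotes absolute constants independent of $A$. For $0<\delta\le2$ define
$$K(\delta)=\sup_{t\in\mathbb R}\ \langle t\rangle^{-4A}\sideset{}{^*}\sum_d\frac{|f_d(it)|^4}{|d|^{1+\delta}}.$$
This is nonincreasing in $\delta$, and $K(2)<\infty$ by (I).

Finite partial sums of $\sum^*|d|^{-1-\delta}|f_d(z)/(1+z)^A|^4$ are bounded and subharmonic on $\Re z\ge0$. They are therefore at most their supremum on $\Re z=0$. Hölder's inequality and $f_{4d}=f_d$ give
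$$\sideset{}{^*}\sum_d|d|^{-1-\delta}\prod_{j=1}^4|f_{cd}(z_j)|\ll K(\delta)\prod_{j=1}^4\langle z_j\rangle^A\qquad\big(\Re z_j\ge0,\ c\in\{1,-1,2\}\big).\tag5$$

## 2. A multiple Dirichlet series

For $z=(z_1,\dots,z_4)$ put $\tau_z(n)=\sum_{n_1n_2n_3n_4=n}\prod_jn_j^{-1/2-z_j}$. Let $b=ca^2$, with $c\in\{1,-1,2\}$ and $a\ge1$ odd. Define
$$Z_b(z,w)=\sum_{m\ge1}m^{-w}\prod_jL_{bm}(z_j)=\sum_{n\text{ odd}}\Big(\frac bn\Big)\tau_z(n)L\big(w,(\tfrac\cdot n)\big).\tag6$$
For $w$ in any fixed vertical strip, the second series converges once all $\Re z_j$ are large. There $(w-1)Z_b$ is holomorphic and of polynomial growth.

Put $v_j=z_j+w-\frac12$, and let $\Omega_\delta$ be the convex tube defined by
$$\Re z_j>0,\qquad\Re v_j>0,\qquad\Re(z_j+v_j)>\tfrac12+\delta\qquad(1\le j\le4).$$

**Proposition 1.** *Suppose $K(\delta)<\infty$. Then $F(z,w)=(w-1)Z_b(z,w)\prod_jP(z_j)P(v_j)$ extends holomorphically to $\Omega_\delta$. For $|\Re w|\le4$ it satisfies*
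$$F(z,w)\ll a^{1/10}K(\delta)\,\langle w\rangle^{4A+C}\prod_j\langle z_j\rangle^{A+5}.\tag7$$

*Proof.* **The range $\Re w>1+\delta$.** In the first series of (6), write $m=dr^2$ with $d$ squarefree. By (1),
$$\prod_j|f_{bm}(z_j)|\ll(ar)^{1/10}\prod_j|f_{cd}(z_j)|.$$
Both claims now follow from (5).

**The range $\Re w<-\delta$.** For large $\Re z_j$, (3) gives
$$Z_b(z,w)=\sum_{k\ne0}\frac{\gamma_{\operatorname{sgn}k}(1-w)}{|k|^{1-w}}\sum_{n\text{ odd}}\Big(\frac bn\Big)\frac{G_k(n)}{\sqrt n}\tau_v(n).$$
Write $k=dr^2$ with $d$ squarefree. We claim that the inner sum equals
$$H_k(v)\prod_jL_{cd}(v_j)\prod_{i\le j}\zeta(1+v_i+v_j)^{-1},\tag8$$
where $H_k$ is holomorphic and $\ll(ar)^{1/10}$ for $\Re v_j>0$.

To see this, put $x_j=p^{-1/2-v_j}$ and $\chi=(\frac{cd}p)$. For $p\nmid2ar$, divide the Euler factor of the inner sum by that of $\prod_jL_{cd}(v_j)$. By (4), the quotient is
$$\Big(1+\chi\sum_jx_j\Big)\prod_j(1-\chi x_j)\quad\text{if }p\nmid d,\qquad\quad1-\sum_{i\le j}x_ix_j\quad\text{if }p\mid d.$$
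Both are $\prod_{i\le j}(1-x_ix_j)\cdot(1+O(p^{-3/2}))$. For odd $p\mid ar$, only the powers $p^\beta$ with $\beta\le2\operatorname{ord}_pr+2$ occur, and each contributes at most $(\beta+1)^3$. So the factor of $H_k$ at any $p\mid2ar$ is $\ll(1+\operatorname{ord}_pr)^4$. This proves (8).

By (II), the zeta factors in (8) are $\ll\prod_j\langle v_j\rangle$. Both claims again follow from (5), now applied at $v$.

**The range $-\delta\le\Re w\le1+\delta$.** Along the line $u\mapsto(z+\frac{w-u}2,u)$, each $z_j+v_j$ is constant. Put $\phi(u)=F(z+\frac{w-u}2,u)\,e^{(u-w)^2}$. For $\delta<\delta'<3$, $-\delta'<\Re w<1+\delta'$ and large $\Re z_j$, Cauchy's formula gives
$$F(z,w)=\frac1{2\pi i}\Big(\int_{(1+\delta')}-\int_{(-\delta')}\Big)\frac{\phi(u)}{u-w}\,du.$$
By the first two cases, the right side is holomorphic and of polynomial growth whenever all $\Re(z_j+v_j)>\frac12+\delta'$. Letting $\delta'\downarrow\delta$ continues $F$ to all of $\Omega_\delta$.

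By continuity, (7) holds on $\Re w=-\delta$ and $\Re w=1+\delta$. The maximum principle for $\phi$ on $-\delta\le\Re u\le1+\delta$ gives (7) in between. ∎

Next we compute the residues at $w=1$ and $w=1-z_1$. Those at the other points $w=1-z_j$ follow by symmetry. Put
$$z'=(-z_1,z_2,z_3,z_4),\qquad\Pi(z)=\prod_{i\le j}(z_i+z_j),$$
$$E_p(z)=\sum_{\beta\text{ even}}\tau_z(p^\beta)=\frac12\sum_\pm\prod_j\big(1\mp p^{-1/2-z_j}\big)^{-1}.$$

**Lemma 2.** *Suppose $K(\delta)<\infty$. The residues of $Z_b$ at $w=1$ and $w=1-z_1$ are*
$$\rho_0(z)=\prod_{p\nmid2a}\Big(\frac1p+\Big(1-\frac1p\Big)E_p(z)\Big),$$
$$\rho_1(z)=\frac{\gamma_{\operatorname{sgn}c}(z_1)\,\zeta(2z_1)}{|c|^{z_1}}\,\frac{\varphi(2a)}{2a}\prod_{p\nmid2a}\Big(1-\frac1p\Big)\Big(\frac1p+(1-p^{2z_1-1})E_p(z')\Big).$$
*These products converge when $\Re z_j>\Re z_1>0$ for $j\ge2$, and they continue meromorphically to*
$$\mathcal U=\{z:\ \Re z_j>0,\ \Re(z_1-z_j)<\tfrac1{10}\text{ for all }j\}.$$
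*For $a=1$, the functions $\Pi(z)\rho_0(z)$ and $(2z_1-1)\Pi(z')\rho_1(z)$ are holomorphic on $\mathcal U$. They are $\ll\prod_j\langle z_j\rangle^C$ there when all $\Re z_j\le2$.*

*Proof.* Put $x_j=p^{-1/2-z_j}$. On $\mathcal U$, the two Euler factors are
$$1+\sum_{i\le j}x_ix_j+O(p^{-2})\qquad\text{and}\qquad1+\sum_{j\ge2}p^{-1+z_1-z_j}+\sum_{2\le i\le j}x_ix_j+O(p^{-19/10}).$$
So the products are bounded holomorphic multiples of $\prod_{i\le j}\zeta(1+z_i+z_j)$ and $\prod_{i\le j,\ j\ge2}\zeta(1+z_i'+z_j')$ respectively. This gives the continuation and the bounds.

Since $\mathcal U$ and $\Omega_\delta$ are convex, it suffices to prove the formulas when $\Re z_1$ is large and $\Re z_j>\Re z_1$ for $j\ge2$. The formula for $\rho_0$ follows from (6), because $L(w,(\frac\cdot n))$ has a pole only for square $n$, with residue $\varphi(n)/n$.

By (8), only the frequencies $k=cm^2$ give a pole at $v_1=\frac12$. Put $s=1-w$, $x=p^{-1/2-s}$ and $y=p^{-1/2+s}$. By (4),
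$$n^{s-1}\sum_{m\ge1}\frac{G_{m^2}(n)}{m^{2s}}=\zeta(2s)\prod_{\substack{p^\beta\|n\\\beta\ge2\text{ even}}}(1-xy)\prod_{\substack{p^\beta\|n\\\beta\text{ odd}}}(y-x).$$
Hence these frequencies contribute
$$\frac{\gamma_{\operatorname{sgn}c}(s)\,\zeta(2s)}{|c|^s}\prod_{p\nmid2a}\Big(\frac1p+\frac12\sum_\pm\frac{(1\mp x)(1\pm y)}{\prod_j(1\mp x_j)}\Big).$$
Factor out $\zeta(1+z_1-s)=\zeta(z_1+w)$ and set $s=z_1$. Then $1\mp x$ cancels $1\mp x_1$, and $1\pm y=(1-y^2)/(1\mp y)$. This gives $\rho_1$. ∎

## 3. An upper bound

**Proposition 3.** *For a suitable absolute constant $A$, we have $K(\delta)\ll\delta^{-6-\varepsilon}$ for $0<\delta\le2$, and*
$$\sideset{}{^*}\sum_{|d|\le X}|f_d(it)|^4\ll\langle t\rangle^{4A}X(\log2X)^{5+\varepsilon}\qquad(X\ge1,\ t\in\mathbb R).\tag9$$

*Proof.* Put $T=\langle t\rangle$, $\ell=1000+\log X$ and $\eta=1/\ell$. Take any $\delta\in(0,2]$ for which $K=K(\delta)$ is finite.

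**Step 1: smoothing.** For $d\ne0$ and $N>0$ put
$$\theta_d(N;W)=\frac1{2\pi i}\int_{(0)}f_d(u)W(u)N^u\,du.$$
With $W_0(u)=e^{(u-it)^2}$, Mellin inversion gives $f_d(it)=\int_0^\infty\theta_d(N;W_0)N^{-it}\,dN/N$. For squarefree $d$, (2) gives
$$\theta_d(N;W_0)=\theta_d\big(|d|/N;\ \kappa_d(u)W_0(-u)\big).$$
Use this for $N>\sqrt X$. For squarefree $|d|\le X$ we obtain
$$|f_d(it)|\le\sum_W\int_0^{\sqrt X}|\theta_d(N;W)|\,\frac{dN}N.\tag{10}$$
Here $W$ runs over seven functions independent of $d$. Each is holomorphic on $0\le\Re u\le2$, where it is $\ll T^2e^{-|\Im u\mp t|}$ for one choice of sign. Fix one such $W$ and drop it from the notation.

**Step 2: summing over all $d$.** We claim that for $0<N\le\sqrt X$ and $Y\ge X$,
$$\sum_{0<|d|\le Y}|\theta_d(N)|^4\ll\frac YX\,U+\Big(\frac YX\Big)^{1/4}V,\tag{11}$$
where
$$U=T^CX\ell^{1+\varepsilon}N^{10\eta},\qquad V=KT^{4A+C}X^{1+\delta}(N^2/X)^{3/4}.$$

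Choose $\alpha\in\{\frac18,\frac14\}$ with $|\alpha+\delta-1|\ge\frac1{16}$, and put $\sigma=(1+\delta-\alpha)/2$. Let $W_1=W_2=W$ and $W_3(u)=W_4(u)=\overline{W(\bar u)}$. Then
$$\sum_{d\ne0}e^{-|d|/Y}|\theta_d(N)|^4=\frac1{(2\pi i)^5}\iint\Gamma(w)Y^w\,(Z_1+Z_{-1})(z,w)\prod_jP(z_j)W_j(z_j)N^{z_j}\,dw\,dz,\tag{12}$$
on the lines $\Re w=4$ and $\Re z_j=\sigma+j\eta$.

Move $w$ to $\Re w=\alpha$, staying inside $\Omega_\delta$. On the new line $\Re v_j=(\alpha+\delta)/2+j\eta$, so $|P(v_j)|\gg1$. By (7), this line contributes
$$\ll KT^{4A+28}N^{2+2\delta}(Y/N^2)^\alpha\ll(Y/X)^{1/4}V.$$

We cross simple poles at $w=1$ and possibly at $w=1-z_j$. In each residue integral, translate the four $z$-contours together to $\Re z_j=j\eta$. By Lemma 2 no pole is met, since the differences $z_i-z_j$ do not change and $P(\frac12)=0$. The integrand is now
$$\ll YN^{10\eta}\,\frac{|u_1|}{\prod_{i<j}|u_i+u_j|}\,\prod_j|W_j(z_j)|\langle z_j\rangle^C,\tag{13}$$
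where $u$ is $z$ with at most one sign changed. In particular, $|\Re(u_i+u_j)|\ge\eta$.

Since $2u_1=(u_1+u_2)+(u_1+u_3)-(u_2+u_3)$, the fraction in (13) is at most a sum of three reciprocals of products of five forms $|u_i+u_j|$. Any five of these six forms include four that are linearly independent. Use those four as coordinates, and bound the fifth below by $\eta$. The integral of the fraction over any unit cube is then $\ll\ell(\log\ell)^4$. Summing over cubes, the residues contribute $\ll(Y/X)U$. This proves (11).

**Step 3: inflation.** By (1), for every odd prime $p$,
$$\theta_d(N)=\theta_{dp^2}(N)+\Big(\frac dp\Big)p^{-1/2}\theta_d(N/p).$$
Let $R\ge2$. Take fourth powers and average over the primes $p\in(R,2R]$, of which there are $\gg R^{4/5}$. The integers $dp^2$ with $d$ squarefree are distinct, and $U,V$ increase with $N$. So (11), with $Y=4R^2X$ and with $Y=X$, gives
$$\sideset{}{^*}\sum_{|d|\le X}|\theta_d(N)|^4\ll R^{-4/5}(R^2U+R^{1/2}V)+R^{-2}(U+V)\ll R^{6/5}U+R^{-3/10}V.$$
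Choosing $R=2+(V/U)^{2/3}$, we get
$$\sideset{}{^*}\sum_{|d|\le X}|\theta_d(N)|^4\ll U+U^{1/5}V^{4/5}.\tag{14}$$

**Step 4: self-improvement.** Fix $A$ so large that $C+16A/5\le4A$. Then (10), (14) and Minkowski's inequality give
$$\sideset{}{^*}\sum_{|d|\le X}|f_d(it)|^4\ll T^{4A}X\Big(\ell^{5+\varepsilon}+\ell^{(1+\varepsilon)/5}\big(K(\delta)X^\delta\big)^{4/5}\Big).\tag{15}$$
Multiply by $X^{-1-9\delta/10}$ and sum over $X=1,2,4,\dots$. This yields
$$K(\delta)\le K(9\delta/10)\ll\delta^{-6-\varepsilon}+\delta^{-(6+\varepsilon)/5}K(\delta)^{4/5}.\tag{16}$$

Since $K(2)<\infty$, iterating (16) shows that $K(\delta)$ is finite for every $\delta>0$. Then (16) itself forces $K(\delta)\ll\delta^{-6-\varepsilon}$. Finally, (15) with $\delta=1/\ell$ gives (9). ∎

## 4. Proof of the Theorem

### 4.1. The squarefree sieve

By Möbius inversion,
$$Z(z,w):=\sideset{}{^*}\sum_{d>0\text{ odd}}d^{-w}\prod_jL_{2d}(z_j)=\sum_{a\text{ odd}}\frac{\mu(a)}{a^{2w}}\big(Z_{2a^2}(z,w)-2^{-w}Z_{a^2}(z,w)\big).$$
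By (7), the sum over $a$ converges for $\Re w>\frac35$. In that range, Proposition 1 therefore holds for $Z$, for every $\delta\in(0,2]$, without the factor $a^{1/10}$.

By Lemma 2,
$$\operatorname*{Res}_{w=1}Z=D(z):=\frac12\prod_{p>2}\Big(1-\frac1p\Big)\Big(E_p(z)+\frac1p\Big)=B(z)\prod_{i\le j}\zeta(1+z_i+z_j).\tag{17}$$
The Euler factors of $B$ are $1+O(p^{-6/5})$ for $|\Re z_j|\le\frac15$. So $B$ is holomorphic and bounded there, and (17) continues $D$ to that region. Since $\prod_{p>2}(1-p^{-2})=8/\pi^2$, we have $B(0)=16a_4/\pi^2$.

Now let $s=z_1$, with $0<\Re s<\Re z_j<\frac15$ for $j\ge2$. Summing $\rho_1$ over $a$ gives
$$\operatorname*{Res}_{w=1-s}Z=\gamma_+(s)\zeta(2s)(2^{-s}-2^{s-1})\cdot\frac12\prod_{p>2}\Big(1-\frac1p\Big)\Big(\frac1p-p^{2s-2}+(1-p^{2s-1})E_p(z')\Big).$$
The last bracket is $(1-p^{2s-1})(E_p(z')+1/p)$, and $2^{-s}-2^{s-1}=2^{-s}(1-2^{2s-1})$. Hence
$$\operatorname*{Res}_{w=1-s}Z=\frac{2^{-s}\gamma_+(s)\zeta(2s)}{\zeta(1-2s)}D(z')=\frac{g(-s)}{g(s)}D(z'),\qquad g(s):=\Big(\frac8\pi\Big)^{s/2}\frac{\Gamma(\frac14+\frac s2)}{\Gamma(\frac14)}.\tag{18}$$
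For the second equality, the functional equation of $\zeta$ turns the first quotient into
$$2^{1/2-2s}\pi^{s-1/2}\,\Gamma(\tfrac12-s)\sin\pi(\tfrac14+\tfrac s2).$$
The duplication and reflection formulas turn this into $g(-s)/g(s)$. By continuation, (18) also holds at distinct $z_j$ with $\Re z_j=\frac18$.

### 4.2. The shifted moment

Let $X$ be large, and keep $\ell=1000+\log X$. Take a smooth function $0\le\Phi\le1$ that equals $1$ on $[0,X]$, vanishes beyond $X(1+\ell^{-5})$, and has $\Phi^{(k)}\ll_k(\ell^5/X)^k$. Its Mellin transform satisfies
$$\widetilde\Phi(u)\ll_kX^{\Re u}\big(\ell^5/\langle u\rangle\big)^k\qquad(\tfrac34\le\Re u\le5,\ k\ge0).$$

For odd squarefree $d>0$, the completed function $\xi_d(u)=d^{u/2}g(u)L_{2d}(u)$ is entire and even, and $\xi_d(0)=L(\frac12,\chi_{8d})$. Put $\lambda(z)=\frac12\sum_jz_j$, and define
$$M(z)=\sideset{}{^*}\sum_{d>0\text{ odd}}\Phi(d)\prod_j\xi_d(z_j),\qquad J(z)=\widetilde\Phi\big(1+\lambda(z)\big)D(z)\prod_jg(z_j),$$
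$$\Delta(z)=\prod_jz_j^2\prod_{i<j}(z_j^2-z_i^2),\qquad\mathcal E(z)=\Delta(z)\Big(M(z)-\sum_{\omega\in\{\pm1\}^4}J(\omega z)\Big),$$
where $\omega z=(\omega_1z_1,\dots,\omega_4z_4)$.

The polynomial $\Delta$ cancels the poles of $D(\omega z)$, and $g$ decays exponentially on vertical lines. So on the region $|\Re z_j|\le\frac18$, the function $\mathcal E$ is holomorphic, bounded, and even in each variable. In the same region,
$$\Delta(z)J(\omega z)\ll X^{1+\Re\lambda(\omega z)}.\tag{19}$$

**A crude bound on the whole region.** Let the $z_j$ be distinct, with $\Re z_j=\frac18$. By Mellin inversion,
$$M(z)=\prod_jg(z_j)\cdot\frac1{2\pi i}\int_{(4)}\widetilde\Phi\big(w+\lambda(z)\big)Z(z,w)\,dw.$$
Take $\delta=1/\ell$ and move to $\Re w=\frac34+2\delta$, staying inside $\Omega_\delta$.

By (17) and (18), the five poles crossed give exactly the terms $J(\omega z)$ in which $\omega$ has at most one minus sign. For every other $\omega$ we have $\Re\lambda(\omega z)\le0$, so that term contributes $O(X)$ to $\mathcal E$ by (19).

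On the new line, $\Re(w+\lambda(z))=1+2\delta$ and $|(w-1)\prod_jP(z_j)P(v_j)|\gg1$. By (7), Proposition 3 and the decay of $g$, this line contributes $\ll X\ell^{O(1)}$ to $\mathcal E$. Thus
$$\mathcal E(z)\ll X\ell^{O(1)}.\tag{20}$$
By continuity and evenness, (20) holds whenever each $\Re z_j=\pm\frac18$. The maximum principle, applied one variable at a time, extends it to all $|\Re z_j|\le\frac18$.

**A sharper bound on the imaginary axes.** We have $t^2|\xi_d(it)|\le4|g(it)f_{2d}(it)|$. So Hölder's inequality, (9) and (19) give
$$\mathcal E(z)\ll X\ell^{5+\varepsilon}\qquad\text{when all }\Re z_j=0.\tag{21}$$

**Interpolation.** Put $r=1/\log\ell$, and let $z$ lie on the torus $\mathbb T=\{|z_j|=jr,\ 1\le j\le4\}$. Apply the three lines theorem to
$$s\mapsto\mathcal E\Big(i\,\Im z+\frac s{32r}\,\Re z\Big),\qquad0\le\Re s\le1.$$
This function satisfies (21) on $\Re s=0$ and (20) on $\Re s=1$. At $s=32r$ we get $\mathcal E(z)\ll X\ell^{5+\varepsilon}$, because $\ell^r=e$.

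On $\mathbb T$ we have $|\Delta|\gg r^{20}$, and $M(0)$ is the mean of $M$ over $\mathbb T$. After renaming $\varepsilon$, it follows that
$$M(0)=\int_0^\infty\Phi(x)Q(\log x)\,dx+O(X\ell^{5+\varepsilon}),\tag{22}$$
where
$$Q(y)=\operatorname*{mean}_{z\in\mathbb T}\ \sum_\omega\frac{h(\omega z)\,e^{y\lambda(\omega z)}}{\Pi(\omega z)},\qquad h(z)=\Pi(z)D(z)\prod_jg(z_j).$$

### 4.3. The polynomial and the cutoff

The function $h$ is holomorphic near $0$, with $h(0)=B(0)$, and $\Pi$ is homogeneous of degree $10$. Since $\mathbb T$ is invariant under $z\mapsto e^{i\vartheta}z$, only the degree $10$ part of the Taylor series of $h(z)e^{y\lambda(z)}$ contributes to the mean. So $Q$ is a polynomial of degree at most $10$, independent of $r$ and hence of $X$. It is real, by conjugation.

The coefficient of $y^{10}$ is $B(0)$ times the mean of
$$\Psi(z)=\sum_\omega\frac{e^{\lambda(\omega z)}}{\Pi(\omega z)}=\frac{\det\Big(\partial_x^{\,k-1}\dfrac{\sinh xz_i}{z_i}\Big)_{i,k\le4}\Big|_{x=1/2}}{\prod_{i<j}(z_j^2-z_i^2)}.$$
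To obtain this identity, use Vandermonde's formula in the form
$$\frac1{\Pi(u)}=\frac{\det(u_i^{k-1})}{\prod_i2u_i\,\prod_{i<j}(u_j^2-u_i^2)},$$
and sum over $u_i=\pm z_i$ row by row.

The numerator of $\Psi$ is an alternating entire function of the $z_i^2$. So $\Psi$ is entire, and its mean is
$$\Psi(0)=\det\Big(\partial_x^{\,k-1}\frac{x^{2i-1}}{(2i-1)!}\Big)\Big|_{x=1/2}=\frac{\prod_{i<j}(2j-2i)}{2^{10}\cdot1!\,3!\,5!\,7!}=\frac1{2^{10}\cdot3^3\cdot5^2\cdot7}.$$
Multiplying by $B(0)=16a_4/\pi^2$ shows that the leading coefficient of $Q$ is $c_4$.

Finally, the integral in (22) is $\int_0^XQ(\log x)\,dx+O(X\ell^5)$. Since $L(\frac12,\chi_{8d})^4\ge0$, the sum $\mathcal M(X)$ lies between the values of $M(0)$ formed with $X(1-2\ell^{-5})$ and with $X$. Both equal $\int_0^XQ(\log x)\,dx+O(X\ell^{5+\varepsilon})$. This proves the Theorem. ∎
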